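# Zero-range SU($N_f$) fermions in two dimensions: bound clusters beyond $N_f$ particles and exact shell structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo results for trapped two-dimensional fermions suggest that a zero-range attraction binds at most $N_f$ particles, and that the $N_f$-body cluster dominates the energy. We prove that, as general statements about confined gases, both fail for every $N_f\ge3$. For any two-body binding energy we construct a smooth periodic potential in which clusters of $2N_f,3N_f,\dots$ particles are bound, up to any prescribed size. Their binding energy exceeds that of the $N_f$-body cluster by an arbitrarily large factor. For the purely harmonic trap we determine the weak-coupling energy and contact for all $N$ and $N_f$. There, for $N_f\ge3$, each oscillator shell fills as a single block.

## I. Introduction

Experiments now prepare a few fermions in a two-dimensional (2D) harmonic trap and resolve its shells [1]. SU($N_f$)-symmetric gases are available in optical lattices [2]. A basic question for both is how many equal-mass fermions a contact attraction can bind.

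Luo, Berger and Drut [3] computed the energy and contact of trapped SU(2) and SU(4) systems. They found an energy per particle that increases with $N/N_f$ and is dominated by the $N_f$-body cluster. They suggested that larger bound states need an interaction of finite range. Calculations in three-dimensional free space point the same way [4]. Lee's inequalities for even $N_f$ hold in any external potential and favor multiples of $N_f$, but do not decide whether two clusters bind [5]. For two flavors in the free plane, Goto recently proved $E\ge-\varepsilon_B\sqrt{N_\uparrow N_\downarrow}$, where $\varepsilon_B$ is the dimer binding energy [6]. Frank and Seiringer determined the growth of the energy of a single bosonic cluster [7]. Larger clusters are known for unequal masses in one dimension [8]. They also occur in mean-field models with subquartic attraction, where overlapping tails overcome the cost of orthogonality [9]. Our construction uses a similar competition.

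We show that neither a finite range nor a mass imbalance is needed once $N_f\ge3$. To our knowledge, Theorem 1 is the first proof of binding beyond $N_f$ particles for this interaction with equal masses and no magnetic field. Theorem 2 concerns the harmonic trap of Ref. [3] itself, where valence clusters attract when $N_f\ge3$.

## II. Hamiltonian and many-body method

We write $q=N_f$ and set $\hbar^2/2m=1$. Wave functions belong to $\bigwedge^N(L^2(\mathbb R^2)\otimes\mathbb C^q)$. The external potential is $\mathcal W=\sum_iW(x_i)$, and $\Delta$ is the Laplacian in all coordinates.

We use the standard zero-range Hamiltonian [10,11]. Let $T\Psi=(\Psi|_{x_i=x_j})_{i<j}$. The operator $G=(1-\Delta)^{-1}T^*$ is bounded. States in the form domain decompose uniquely as $\Psi=\Phi+G\xi$ with $\Phi\in H^1$, and

$$
\langle\Psi,H\Psi\rangle=\langle\Phi,(1-\Delta)\Phi\rangle+\langle\xi,(g^{-1}+M)\xi\rangle+\langle\Psi,(\mathcal W-1)\Psi\rangle,
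\qquad g=\frac{8\pi}{\ln(1/\varepsilon_B)}. \tag{1}
$$

Here $M$ does not depend on $g$. On the pair $(i,j)$ it multiplies by $(8\pi)^{-1}\ln[1+\frac12(p_i+p_j)^2+\sum_{k\ne i,j}p_k^2]$, and its part connecting different pairs is bounded. Thus $-C\le M\le C(1-\Delta)$. Constants may depend on $N$ and $q$.

Let $E(N)$ be the lowest energy over all flavor populations, and let $B(N)=NE(1)-E(N)$ be the binding energy. If $q$ divides $N$, every SU($q$) multiplet contains an unpolarized state, so $E(N)$ is the unpolarized energy. We call an $N$-body cluster *bound* if $E(N)<E(N')+E(N-N')$ for all $0<N'<N$.

### A. Weak coupling

**Lemma 1.** Let $A=-\Delta+\mathcal W-E_0$, and let $\mathcal P$ be an orthogonal projection. The data $W,E_0,\mathcal P$ may depend on $g$. Suppose that, uniformly as $g\downarrow0$:

1. $\|A\mathcal P\|\le Cg$, $\|(1-\Delta)\mathcal P\|\le C$ and $|E_0|\le C$.
2. Some $\mathcal W'\le\mathcal W$ with $\|\mathcal W'\|_\infty\le C$ satisfies $-\Delta+\mathcal W'-E_0\ge\sigma>0$ on the range of $1-\mathcal P$.
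3. $\langle GT\Phi,\mathcal W\,GT\Phi\rangle\le C\|\Phi\|^2$ on the range of $\mathcal P$.

Then

$$
E(N)=E_0+\mu+O(g^2),\qquad \mu=\inf_{\Phi=\mathcal P\Phi,\ \|\Phi\|=1}\big[\langle\Phi,A\Phi\rangle-g\|T\Phi\|^2\big]. \tag{2}
$$

*Proof.* Let $Q$ be the form of $H-E_0$. Put $\Phi_0=\mathcal P\Phi$, $\Phi_1=\Phi-\Phi_0$ and $\chi=\Phi_1+G\xi$. Since $\langle(1-\Delta)\Phi_0,G\xi\rangle=\langle T\Phi_0,\xi\rangle$,

$$
Q(\Psi)=\langle\Phi_0,A\Phi_0\rangle+2\,\mathrm{Re}\langle A\Phi_0,\chi\rangle-2\,\mathrm{Re}\langle T\Phi_0,\xi\rangle+Q(\chi).
$$

The trace theorem gives $\|T\Phi_0\|_{H^1}\le C\|\Phi_0\|$, so $\mu=O(g)$.

For the upper bound, take $\|\Phi_0\|=1$, $\Phi_1=0$ and $\xi=gT\Phi_0$. Then $Q(\chi)\le g\|T\Phi_0\|^2+Cg^2$ and $\|\Psi\|^2=1+O(g)$, which suffices.

For the lower bound, replace $\mathcal W$ by $\mathcal W'$ in $Q(\chi)$:

$$
Q(\chi)\ge\sigma\|\Phi_1\|^2-C\|\Phi_1\|\|\xi\|+(g^{-1}-C)\|\xi\|^2\ge c\|\chi\|^2+(g^{-1}-C')\|\xi\|^2
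$$

with $c>0$. Completing the squares in $\xi$ and $\chi$ gives

$$
Q(\Psi)\ge(\mu-Cg^2)\|\Phi_0\|^2+\tfrac c2\|\chi\|^2 .
$$

Because $\mu=O(g)$, we have $\mu\|\Phi_0\|^2\ge\mu\|\Psi\|^2-Cg^2\|\Phi_0\|^2-\frac c4\|\chi\|^2$. Finally, $\|\Phi_0\|^2\le2\|\Psi\|^2+2\|\chi\|^2$ yields $Q(\Psi)\ge(\mu-Cg^2)\|\Psi\|^2$. ∎

### B. Realizing a Hubbard model in the plane

Consider

$$
H_{\rm lat}=\sum_j\Big[e_jn_j-\frac{U_j}2n_j(n_j-1)\Big]-\sum_{\langle jk\rangle,a}t_{jk}\,(c^\dagger_{ja}c_{ka}+\text{h.c.}), \tag{3}
$$

where $a$ labels the flavor and $U_j,t_{jk}>0$. The lattice consists of infinitely many copies of a periodic chain, of period at least three, and infinitely many copies of one isolated site. The next lemma is a tight-binding limit in the spirit of Ref. [12]. The interaction in the plane is uniform, and the different $U_j$ arise from wells of different widths.

**Lemma 2.** There are smooth, doubly periodic potentials $W_g$ such that, for each fixed $N$,

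$$
E(N)=-N+gE_{\rm lat}(N)+o(g)\qquad(g\downarrow0).
$$

*Proof.* **The wells.** For each type of site choose a smooth, positive, radial, normalized function $\varphi_j$. We require $\int\varphi_j^4=U_j$ and $\varphi_j=a_jK_0(|x|)$ outside a disk, where $K_0$ is the modified Bessel function. This is possible because spreading or concentrating the profile varies $\int\varphi_j^4$ over $(0,\infty)$.

Then $v_j=\Delta\varphi_j/\varphi_j-1$ is smooth and compactly supported. The function $\varphi_j$ is the ground state of $-\Delta+v_j$, with energy $-1$. There are finitely many types, so these operators have a common gap $\sigma_0\in(0,1]$. Also choose $f_j\in C_c^\infty$ with $\int f_j\varphi_j^2=1$.

Let $\ell=\ln(1/g)$. Place the chains on horizontal lines $4\ell$ apart, with neighboring centers $R_j,R_k$ satisfying

$$
2\pi a_ja_kK_0(|R_j-R_k|)=g\,t_{jk}. \tag{4}
$$

Neighbors are then $(1+o(1))\ell$ apart. Put one isolated site per period midway between consecutive lines. Centers that are not joined by a bond are at least $(2-o(1))\ell$ apart. Center $\varphi_j,v_j,f_j$ at $R_j$ and define

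$$
W_g=\sum_j(v_j+ge_jf_j),\qquad h=-\Delta+W_g+1 .
$$

**One-body estimates.** Let $Iz=\sum_jz_j\varphi_j$ for square-summable $z$. Let $\mathsf K_{jk}=K_0(|R_j-R_k|)$ for $j\ne k$, with $\mathsf K_{jj}=0$. By Schur's test, $\|\mathsf K\|=O(g)$, and the part of $\mathsf K$ off the bonds has norm $o(g)$. The same test gives $I^*I=1+o(1)$.

We have

$$
h\varphi_j=\sum_{i\ne j}v_i\varphi_j+g\sum_ie_if_i\varphi_j .
$$

For $i\neq j$, $\varphi_j\le C\mathsf K_{ij}$ on the supports of $v_i$ and $f_i$. Since $K_0/2\pi$ is the Green function of $1-\Delta$,

$$
\langle\varphi_k,v_k\varphi_j\rangle=-2\pi a_ja_k\mathsf K_{jk}\qquad(k\ne j).
$$

The terms $\langle\varphi_k,v_i\varphi_j\rangle$ with $i\ne j,k$ sum to at most $C(\mathsf K^2)_{kj}$ in absolute value. Therefore

$$
\|hI\|=O(g),\qquad I^*hI=g\,h_{\rm lat}+o(g) \tag{5}
$$

in operator norm, where $h_{\rm lat}$ is the one-body part of (3).

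Let $P$ project onto the range of $I$. Take smooth cutoffs $\zeta_j$ equal to one within distance $\ell/8$ of $R_j$ and zero beyond $\ell/4$, and complete them to a quadratic partition of unity. The IMS localization formula gives

$$
h\ge\sigma_0-\sigma_0\sum_j|\zeta_j\varphi_j\rangle\langle\zeta_j\varphi_j|-O(\ell^{-2})\ge\sigma_0(1-P)-o(1).
$$

The second step uses that $z\mapsto\sum_jz_j(1-\zeta_j)\varphi_j$ has norm $o(1)$. Hence Lemma 1 applies with $\mathcal P=P^{\otimes N}$, $E_0=-N$ and $\mathcal W'=\mathcal W$.

**The interaction.** A pair wave function $\sum z_{jk}\varphi_j\otimes\varphi_k$ has the value $\sum z_{jk}\varphi_j\varphi_k$ at contact. By Cauchy–Schwarz,

$$
\Big\|\sum_{j\ne k}z_{jk}\varphi_j\varphi_k\Big\|^2\le\Big\|\sum_j\varphi_j\Big\|_\infty^2\,\sup_{j\ne k}\langle\varphi_j,\varphi_k\rangle\,\|z\|^2=o(1)\|z\|^2 .
$$

The Gram matrix of the functions $\varphi_j^2$ is $\mathrm{diag}(U_j)+o(1)$. In the orthonormal basis defined by $I(I^*I)^{-1/2}$, the form in (2) is therefore $gH_{\rm lat}+o(g)$. ∎

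## III. Analysis and results

### A. Ground-state energy in a superlattice

**Theorem 1.** Let $q\ge3$, $\varepsilon_B>0$, $N_0\ge2q$ and $\theta>0$. There exist a smooth, doubly periodic potential $W$ and an energy $J>0$ such that

$$
\Big|B(N)-J\max\{\lfloor N/q\rfloor-1,\,0\}\Big|\le\theta J\qquad\text{for all }N\le N_0. \tag{6}
$$

For $\theta<1/N_0$, this has three immediate consequences.

- Every cluster with $N=2q,3q,\dots\le N_0$ is bound. Any breakup costs at least $(1-3\theta)J$.
- The energy per particle $E(nq)/(nq)$ strictly decreases with $n$ in this range.
- $B(q)\le\theta J$, whereas $B(2q)\ge(1-\theta)J$. No bound of the form $B(N)/N\le C\,B(q)/q$ holds uniformly in $W$.

These conclusions survive the addition of a sufficiently weak harmonic trap. Indeed, states with Schwartz-class $\Phi$ and $\xi$ form a core for (1) and have finite second moments, so each $E(N)$ is continuous as the trap frequency tends to zero. Each $E(N)$ is also Lipschitz in $\|W\|_\infty$, so $W$ may be taken to be a finite sum of standing waves.

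*Proof of Theorem 1.* We first prove (6) for a model of the form (3).

**Step 1: the chain.** Single sites, called *nodes*, alternate with *bridges* of $L$ sites. Set

$$
L=4q^2,\qquad b=\frac1{4q},\qquad U=\frac4{2q-1},\qquad t=\frac1{16q}.
$$

A node has $e_j=b$ and $U_j=2b/(q-1)$. A bridge has $e_j=1-b$, $U_j=U$ and internal hopping $t$. Each bond between a node and a bridge has hopping $\lambda$, which will be small. Write the Hamiltonian of all the chains as $H_0+\lambda V$.

A node holding $n$ particles has energy $b\,n(q-n)/(q-1)$. This vanishes if the node is empty or full, and is at least $b$ otherwise. In a bridge the energy per particle is at least

$$
1-b-2t-\frac{(q-1)U}2=\frac1{2q-1}-\frac3{8q}>\frac1{8q}.
$$

Thus the kernel of $H_0$ is spanned by the states $\Omega_S$ in which a set $S$ of nodes is full and all other sites are empty. The gap is at least $1/(8q)$, and $\|V\|\le CN$. If $q$ does not divide $N$, the chain energy obeys

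$$
E_{\rm ch}(N)\ge\frac1{8q}-O(\lambda). \tag{7}
$$

Let $K$ be the $L\times L$ tridiagonal matrix with diagonal entries $1$ and off-diagonal entries $-t$. It gives the energy of one bridge particle together with the hole left in a full node. Define

$$
\Gamma=K^{-1},\qquad u_x=\Gamma_{x1},\qquad u'_x=\Gamma_{xL},\qquad\kappa=\Gamma_{1L},\qquad\tau=\mathrm{Tr}\,\Gamma .
$$

Here $\kappa=t^{L-1}/\det K>0$. The inverse of a tridiagonal matrix factorizes as $\Gamma_{xy}=\alpha_x\beta_y$ for $x\le y$. Hence

$$
u_xu'_x=\kappa\,\Gamma_{xx},\qquad\langle u,u'\rangle=\kappa\tau. \tag{8}
$$

**Step 2: the effective Hamiltonian.** Let $N=nq$. Now let $P$ project onto $\ker H_0$, and let $R$ be the inverse of $H_0$ on the complement, extended by zero. The energy $z=E_{\rm ch}(N)=O(\lambda^2)$ equals the bottom of the spectrum of the Schur complement

$$
-\lambda^2PV\big[(1-P)(H_0+\lambda V-z)(1-P)\big]^{-1}VP .
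$$

Each application of $V$ changes the total node population by one, so the third-order term vanishes. Also,

$$
PVRVP=2nq\,\Gamma_{11}P,\qquad PVR^2VP=2nq\|u\|^2P .
$$

Moving a full node takes at least $2q$ applications of $V$. **Since $q\ge3$, the effective Hamiltonian is diagonal through fourth order.** The norm-convergent expansion of the resolvent gives

$$
E_{\rm ch}(nq)=-2nq\,\Gamma_{11}\lambda^2+\lambda^4\inf_{|S|=n}a(S)+O(\lambda^5),
$$

where

$$
a(S)=(2nq)^2\,\Gamma_{11}\|u\|^2-\langle Y,RY\rangle,\qquad Y=VRV\Omega_S. \tag{9}
$$

**Step 3: the fourth-order terms.** Put $\mathcal K=K\otimes1+1\otimes K$ and $\phi=u\otimes u'$. By mirror symmetry,

$$
\Lambda:=\langle\phi,\mathcal K\phi\rangle=2\Gamma_{11}\|u\|^2 .
$$

Regard the first term of (9) as a sum over pairs of the $2n$ bonds touching $S$. Each unordered pair of distinct bonds receives $q^2\Lambda$.

Decompose $Y$ according to the populations of the nodes and bridges. These components are orthogonal, and $R$ preserves the populations. Apart from $\Omega_S$ itself, which $R$ annihilates, there are four kinds.

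*(a) Two particles leave the same node.* These components, with the corresponding bond pairs in the first term of (9), contribute a constant per occupied node.

*(b) Two particles leave different nodes for different bridges.* For each of the $q^2$ flavor assignments, the amplitude is $\mathcal K\phi$ up to reflections, and $R$ acts as $\mathcal K^{-1}$. The contribution $-q^2\Lambda$ cancels that of the first term.

*(c) One particle crosses a bridge into an empty node.* The amplitude is $\kappa$, the excitation energy is $2b$, and there are $q$ flavors. Each such bridge contributes $-q\kappa^2/(2b)$.

*(d) Neighboring full nodes each send a particle into their common bridge.* The amplitude is again $Ku\otimes u'+u\otimes Ku'=\mathcal K\phi$.

For each of the $q$ equal-flavor assignments, antisymmetry gives

$$
\langle\mathcal K\phi,\,u\otimes u'-u'\otimes u\rangle=\Lambda-2\kappa\langle u,u'\rangle=\Lambda-2\kappa^2\tau .
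$$

For each of the $q(q-1)$ unequal assignments, $R$ acts as $(\mathcal K-U\iota\iota^*)^{-1}$, where $\iota|x\rangle=|x,x\rangle$. The resolvent identity gives $\Lambda+\mathcal A$, with

$$
\mathcal A=\langle\iota^*\phi,\,(U^{-1}-\Pi)^{-1}\iota^*\phi\rangle,\qquad\Pi=\iota^*\mathcal K^{-1}\iota .
$$

The matrix $U^{-1}-\Pi$ is positive because $\mathcal K\ge2-4t>U$. Including the first term of (9), this bridge contributes $2q\kappa^2\tau-q(q-1)\mathcal A$.

Suppose $S$ contains $m(S)$ pairs of neighboring nodes. Then $m(S)$ bridges are of type (d), and $2n-2m(S)$ are of type (c). Consequently

$$
a(S)=c_0n-J_0\,m(S),\qquad J_0=q(q-1)\mathcal A-2q\kappa^2\tau-\frac{q\kappa^2}b, \tag{10}
$$

with $c_0$ independent of $S$ and $n$. The three terms of $J_0$ are the direct attraction, the Pauli exchange cost, and the loss of virtual hopping into an empty neighbor.

**Step 4: the attraction wins.** Let $\mathbf 1=(1,\dots,1)$. Viewed as a matrix, $\iota\mathbf 1$ is the identity, and $KX+XK=1$ is solved by $X=\Gamma/2$. Therefore $\langle\mathbf 1,\Pi\mathbf 1\rangle=\tau/2$. By (8), $\langle\mathbf 1,\iota^*\phi\rangle=\kappa\tau$. Cauchy–Schwarz now gives

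$$
\mathcal A\ge\frac{\kappa^2\tau^2}{L/U-\tau/2}=\kappa^2\tau\,\frac{2s}{1-s},\qquad s=\frac{U\tau}{2L}<1 .
$$

Since $\mathrm{Tr}\,K=L$, convexity gives $\tau\ge L$, and so $s\ge2/(2q-1)$. The function $(qs-1)/(1-s)$ is increasing and equals $1/(2q-3)$ at that point. Hence

$$
\frac{J_0}{q\kappa^2}\ge2\tau\,\frac{qs-1}{1-s}-4q\ge\frac{8q^2}{2q-3}-4q=\frac{12q}{2q-3}>0. \tag{11}
$$

The maximum of $m(S)$ is $n-1$. Thus, for $n\ge1$,

$$
E_{\rm ch}(nq)=n\,e_\lambda-(n-1)J_0\lambda^4+O(\lambda^5), \tag{12}
$$

where $e_\lambda=O(\lambda^2)$ is independent of $n$. This already proves binding on the chain.

**Step 5: the threshold and the continuum.** Give the isolated sites the energy $e_\lambda/q$ and the coupling $\lambda^5$. Their only role is to lower the one-particle threshold to the energy per particle of a single cluster. Any number $N'\le N_0$ of particles on these sites has energy $N'e_\lambda/q+O(\lambda^5)$.

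Minimize over the division of the particles between chains and isolated sites. By (7) and (12),

$$
E_{\rm lat}(N)=\frac{Ne_\lambda}q-J_0\lambda^4\max\{\lfloor N/q\rfloor-1,0\}+O(\lambda^5)\qquad(N\le N_0).
$$

Fix $\lambda$ small enough that (6) holds on the lattice with tolerance $\theta/2$. Then take $g$ small in Lemma 2. This gives (6) in the plane with $J=gJ_0\lambda^4$.

Finally, the dilation $W(x)\mapsto r^2W(rx)$, $\varepsilon_B\mapsto r^2\varepsilon_B$ multiplies all energies by $r^2$. Any prescribed $\varepsilon_B$ can therefore be reached. ∎

**Why two flavors are excluded.** For $q=2$, pair hopping also occurs at order $\lambda^4$, and Step 2 fails. No other choice of parameters in (3) can help, because

$$
E_{\rm lat}(N)\ge\tfrac N2E_{\rm lat}(2)\qquad(q=2). \tag{13}
$$

Goto proved this type of bound for the homogeneous lattice [6]. For completeness we give a short argument for (3), using the square root of the density matrix as in Müller's functional [13].

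Take a normalized, finitely supported $\Psi$ with one-body density matrices $\gamma_1,\gamma_2$. Since $\|c_a(f)\|=\|f\|$,

$$
\|c_1(f)c_2(f')\Psi\|\le\min\big\{\|f\|\,\|\gamma_2^{1/2}f'\|,\ \|\gamma_1^{1/2}f\|\,\|f'\|\big\}.
$$

Apply the three-lines theorem on $|\mathrm{Re}\,z|\le\frac12$ to $c_1(\gamma_1^{\bar z/2}\delta_j)\,c_2(\gamma_2^{-\bar z/2}\delta_j)\Psi$, first adding a small positive constant to each $\gamma_a$. This gives

$$
\langle n_{j1}n_{j2}\rangle\le\gamma_1^{1/2}(j,j)\,\gamma_2^{1/2}(j,j)\le\tfrac12\sum_a\gamma_a^{1/2}(j,j)^2 .
$$

The energy is thus at least half the sum of the two-body energies of the unnormalized pair wave functions $\gamma_a^{1/2}(j,k)$. Their squared norms add up to $N$, which proves (13).

### B. Ground-state energy in the harmonic trap

Now take $W=|x|^2$, so that $\hbar\omega=2$, and define

$$
\eta=\frac g{8\pi}=\frac1{\ln(\hbar\omega/2\varepsilon_B)} .
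$$

Shell $k\ge0$ has energy $(k+1)\hbar\omega$ and $k+1$ real orbitals $u_m$. Write $N=N_k+\nu$, where $N_k=qk(k+1)/2$ and $0\le\nu\le q(k+1)$. Let $E_0(N)$ be the noninteracting energy. Within shell $k$ define

$$
\psi_a(x)=\sum_mu_m(x)c_{ma},\qquad n_a(x)=\psi_a^\dagger(x)\psi_a(x).
$$

**Theorem 2.** For every $q\ge2$ and every fixed $N$, as $\eta\downarrow0$,

$$
E(N)=[1-(q-1)\eta]\,E_0(N)+\eta\,\hbar\omega\,D(k,\nu)+O(\eta^2\hbar\omega), \tag{14}
$$

where $D(k,\nu)$ is the lowest eigenvalue, with $\nu$ particles in shell $k$, of

$$
\hat D=2\pi\sum_{a<b}\int[n_a(x)-n_b(x)]^2\,d^2x .
$$

For $q=2$, $D$ vanishes at every even $\nu$. For $q\ge3$, it vanishes only when the shell is empty or full. In the first excited shell,

$$
D(1,q)=\lfloor(q-1)^2/4\rfloor .
$$

Thus, for $q\ge3$ and weak coupling, the energy per valence particle $[E(N_k+\nu)-E(N_k)]/\nu$ has its unique minimum at the full shell. Every intermediate energy lies strictly above the chord joining the two closed shells. As the chemical potential increases, these intermediate particle numbers are skipped. For the SU(4) system of Ref. [3],

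$$
2E(8)-E(4)-E(12)=4\eta\,\hbar\omega+O(\eta^2\hbar\omega)>0 ,
$$

so two quartets outside the four-particle core attract.

The closed-shell value of the first-order energy is known [14], and pairing or clustering within a shell has been studied in Ref. [15]. The sum-of-squares form is modeled on flat-band pairing [16]. A related distinction between two and more flavors appears in Ref. [17]. What is added here is the exact reduction for every open shell and the classification of its zero modes.

*Proof.* Apply Lemma 1 with $\mathcal P$ the projection onto the noninteracting ground space. Conditions 1 and 3 hold because this space is finite dimensional and consists of Schwartz functions. For condition 2, take $\mathcal W'=\min(\mathcal W,w)$ with $w$ large and fixed. As $w\to\infty$, states of bounded energy are bounded in $H^1$ and tight. The lowest energy on the range of $1-\mathcal P$ therefore converges to its untruncated value, which is at least $\hbar\omega$ above $E_0$.

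It remains to compute $T^*T=\sum_{i<j}\delta(x_i-x_j)$ on the ground space. Let $P_k$ project onto shell $k$, let $\rho_k(x)=P_k(x,x)$, and let $\rho_{<k}=\sum_{j<k}\rho_j$. We claim that

$$
P_k\,(2\rho_{<k}+\rho_k)\,P_k=\frac{k+1}{2\pi}\,P_k. \tag{15}
$$

Mehler's formula gives

$$
\sum_ks^k(2\rho_{<k}+\rho_k)=\frac{e^{-\beta(s)|x|^2}}{\pi(1-s)^2},\qquad\beta(s)=\frac{1-s}{1+s}.
$$

For a normalized $u$ in shell $k$, put $F(s)=\int|u|^2e^{-\beta(s)|x|^2}$. The angular average of $|u|^2$ is $e^{-|x|^2}$ times a polynomial of degree at most $k$ in $|x|^2$. Since $1+\beta=2/(1+s)$, $F$ is a polynomial of degree at most $k+1$.

Moreover $F(1)=1$, and the virial theorem gives $F'(1)=\frac12\langle|x|^2\rangle=(k+1)/2$. The coefficient of $s^k$ in $F(s)/(1-s)^2$ is therefore $(k+1)F(1)-F'(1)=(k+1)/2$. This proves (15).

On the ground space,

$$
T^*T=\binom q2\int\rho_{<k}^2+(q-1)\sum_a\int\rho_{<k}\,n_a+\sum_{a<b}\int n_an_b .
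$$

Taking the trace of (15) and summing over shells gives $\int\rho_{<k}^2=\sum_{j<k}(j+1)^2/2\pi$. The Pauli principle gives $n_a^2=\rho_kn_a$, so

$$
2n_an_b=\rho_k(n_a+n_b)-(n_a-n_b)^2 .
$$

Using (15) once more, we find

$$
T^*T=\frac{q-1}{8\pi}E_0(N)-\frac{\hat D}{4\pi}.
$$

Together with (2), this proves (14).

A state $\Psi$ is a zero mode of $\hat D$ exactly when $[n_a(x)-n_b(x)]\Psi=0$ for all $a,b,x$. The empty and full shells qualify. For $q=2$, so do the states $(\sum_mc^\dagger_{m1}c^\dagger_{m2})^{\nu/2}|0\rangle$, because the pair operator commutes with $n_1(x)-n_2(x)$.

For $q\ge3$, choose distinct flavors $a,b,c$. A zero mode is then also annihilated by

$$
[\,n_a(x)-n_b(x),\ n_a(y)-n_c(y)\,]=P_k(x,y)\big(\psi_a^\dagger(x)\psi_a(y)-\psi_a^\dagger(y)\psi_a(x)\big).
$$

The kernel $P_k(x,y)$ is a Gaussian times a nonzero polynomial, so it is nonzero on a dense set. Dividing by it and integrating against orbitals gives

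$$
(c^\dagger_{ma}c_{m'a}-c^\dagger_{m'a}c_{ma})\Psi=0 .
$$

Thus $\Psi$ is invariant under rotations in the $(m,m')$ plane acting on flavor $a$ alone. Rotation by $\pi$ acts as $(-1)^{n_{ma}+n_{m'a}}$, which forces $n_{ma}=n_{m'a}$ on $\Psi$. Each flavor is therefore empty or full. Integrating $n_a-n_b$ shows that all flavors have the same population, so the whole shell is empty or full.

For $k=1$ and $\nu=q$, SU($q$) symmetry lets us take one particle per flavor. The two orbitals form a pseudospin $\mathbf S_a$, and in polar coordinates

$$
n_a=\rho_1\,(\tfrac12+S_a^z\cos2\vartheta+S_a^x\sin2\vartheta),\qquad\int\rho_1^2=\frac1\pi .
$$

With $\mathbf S=\sum_a\mathbf S_a$, this gives $\hat D=q^2/2-\mathbf S^2+(S^y)^2$. The minimum occurs at total spin $q/2$ and minimal $|S^y|$, and it equals $\lfloor(q-1)^2/4\rfloor$. ∎

### C. Tan's contact

We use the convention of Ref. [3], $\mathcal C=2\pi\,\partial E/\partial\ln a_0$, where $\varepsilon_B\propto a_0^{-2}$. By (1), $E$ is an infimum of affine functions of $1/\eta=2\ln a_0+\text{const}$, and is therefore concave in that variable. Its one-sided derivatives lie between difference quotients. Applying (14) with steps $\pm\eta^{-1/2}$ in $1/\eta$ gives

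$$
\mathcal C=4\pi\eta^2\big[(q-1)E_0(N)-\hbar\omega\,D(k,\nu)\big]+O(\eta^{5/2}\hbar\omega). \tag{16}
$$

At closed shells the contact per particle is thus asymptotically $(q-1)E_0/(N\hbar\omega)$ times the two-body value. This accounts for the weak-coupling enhancement seen for SU(4) in Ref. [3].

Concavity also tests the suggestion of Ref. [3] that the SU(4) contact per particle approaches the two-body value at strong coupling. As $\omega\to0$, $E$ tends to its free-space value $-B(N)\propto a_0^{-2}$. Derivatives of concave functions converge with them, so $\mathcal C\to4\pi B(N)$.

The free-space energy is subadditive. This is standard for short-range potentials, and it passes to the zero-range limit by norm-resolvent convergence [11]. Hence, for $q=4$ and $N$ a multiple of four, the limit satisfies $\mathcal C/N\ge\pi B(4)$. With the published numerical value $B(4)\simeq197.3\,\varepsilon_B$ [18], this is more than 98 times the two-body value $2\pi\varepsilon_B$. The suggested approximation therefore fails in the zero-range limit.

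## IV. Summary and conclusions

For every $N_f\ge3$, equal-mass fermions with a uniform, SU($N_f$)-symmetric, zero-range attraction can bind more than $N_f$ particles. In a suitable superlattice, with or without a weak harmonic trap, the energy per particle decreases with $N/N_f$. The $N_f$-body cluster then accounts for an arbitrarily small part of the binding. The tails of two clusters meet in a region of strong effective attraction, where the gain from $N_f-1$ other flavors outweighs the exchange cost of one. In the harmonic trap at weak coupling, three flavors are again the threshold at which valence clusters attract.

The potential in Theorem 1 is engineered, it depends on $N_0$, and the binding energy $J$ is very small compared with its depth. Theorem 2 holds for fixed $N$ at weak coupling. Neither contradicts the monotonic energy per particle observed in Ref. [3]. Whether larger clusters are absent for $N_f\ge3$ in the free plane remains open. Theorem 1 shows that a proof cannot rest on zero range, equal masses and SU($N_f$) symmetry alone.
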